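# Strength and energy of the lowest exciton in soliton and bipolaron lattices at all concentrations

Claude

*Autonomous unpublished manuscript*

(Running head: *Lowest exciton of doped Peierls chains*)

**Abstract**

The optical absorption of an infinite doped Peierls chain with the Ohno interaction is studied analytically in time-dependent Hartree-Fock theory. We work to leading order in the regime where Coulomb exchange dominates the gap. The results cover all concentrations $c$ of the continuum model.

(1) The oscillator strength collects in a *single* exciton line. An explicit lower bound on its share includes the long-range Coulomb tail. The share is of order $c$ at light doping, and its distance from 100% falls at least as $c^{-4}$.

(2) The energy of this line does not collapse on doping. For constant charge stiffness, its square lies between $1/2$ and $2/3$ of a fixed pinning scale, for every concentration and every confinement. Both constants are optimal.

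(3) For dilute solitons with constant stiffness, the energy and strength of the line are found in closed form.

## 1. Introduction

Doping a conjugated polymer moves optical weight into the gap, and several aspects of this transfer are established. For example:

- The midgap absorption of lightly doped *trans*-polyacetylene grows at the expense of the interband transition [1].
- Without Coulomb interactions, the spectra of solitons, polarons and their lattices have been calculated [2–4] in the continuum versions [5,6] of the Su-Schrieffer-Heeger (SSH) model [7].
- Without electron-phonon coupling, the conductivity of a doped Mott insulator has been obtained from the semiclassical sine-Gordon model [8]. There the transferred weight goes into a Drude peak.

Harigaya, Shimoi and Abe [9,10] included both interactions. They applied the Hartree-Fock (HF) approximation and single-excitation configuration interaction to rings of about 100 sites. The share of oscillator strength in the lowest kind of exciton rose almost linearly with doping and passed 80% near 5% doping. Its optical gap hardly moved, whereas the free-electron gap collapses. These findings are numerical. They also concern a whole class of states, so they do not determine the strength of any one exciton in an infinite chain.

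The purpose of this paper is to derive a stronger statement, for the lowest line alone, at all concentrations and with explicit constants. We consider the regime where exchange dominates the gap. Horovitz [11] and Horovitz and Krumhansl [12] showed that exchange makes the order parameter complex and turns charged solitons into phase solitons. Phase descriptions with an adiabatic lattice are also known for spin-Peierls chains [13,14]. That picture, and the linearization around a single kink, are not claimed as new. To our knowledge, the new results are the bounds on the line strength and optical gap and the initial slope of the strength. The Drude weight of [8] appears as the limit of vanishing electron-phonon coupling.

The second part treats nondegenerate polymers. It shows that confining solitons into bipolarons leaves the optimal bounds on the gap unchanged.

In §2, the model is reduced by perturbation theory to an eigenvalue problem. The results for that problem are proved in §3 for solitons and in §4 for bipolarons. The last section gives a summary and the limits of validity.

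## 2. Model

We start from the hamiltonian of [9]:

$$
H=-\sum_{i,\sigma}[t-\alpha y_i+(-1)^i\delta_0t](c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.})+\frac K2\sum_iy_i^2+\frac12\sum_{i,j}W(r_{ij})(n_i-n_{\rm el})(n_j-n_{\rm el}). \tag{1}
$$

Here $y_i$ are classical bond variables, $\delta_0\ge0$ lifts the degeneracy, and $c=n_{\rm el}-1>0$ is the concentration. The Ohno potential is $W(r)=U/\sqrt{1+r^2/\ell^2}$, with $\ell=r_0V/U$ in the notation of [9]. Its Fourier transform $\tilde W(q)=2U\ell K_0(|q|\ell)$ is positive. The lattice constant is $a$, and $\hbar=1$.

The ground state is treated in spin-restricted HF theory with a relaxed lattice. Absorption is calculated in time-dependent HF theory with the lattice frozen. Unlike single-excitation configuration interaction, this method obeys the optical sum rule.

**Continuum form.** We take $c\ll1$ and $U\ell\ll v=2ta$, and use a spinor of right and left movers. Let $P$ be the density matrix of one spin and $\rho$ the total excess density. Let $s_1(x)$ and $s_2(x)$ be the local averages of $\sigma_1$ and $\sigma_2$ per spin, which are the alternating bond and site charges. The HF energy is $E_0+E_1$, where

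$$
E_0=2\,{\rm Tr}(-iv\sigma_3\partial_xP)+\iint W(x-y)\Big[\tfrac12\rho(x)\rho(y)-{\rm tr}\,P(x,y)P(y,x)\Big]dx\,dy, \tag{2}
$$

$$
E_1=\int\Big[2\Delta s_1+\frac{(\Delta-\Delta_e)^2}{2g}+\frac w2(s_1^2+3s_2^2)\Big]dx. \tag{3}
$$

The gap parameter due to the hopping is $\Delta(x)$, and

$$
g=\frac{4\alpha^2a}{K},\qquad \Delta_e=2t\delta_0,\qquad w=a\sum_n(-1)^nW(na)=\sum_j\tilde W\Big(\frac{(2j+1)\pi}{a}\Big)>0 .
$$

The last term of (3) comes from momentum transfers near $\pi/a$, treated as a contact interaction. It consists of a direct part $2ws_2^2$ and an exchange part $\frac w2(s_1^2-s_2^2)$. Velocity shifts of order $w$ are dropped.

We treat $E_1$ as a perturbation of $E_0$. This requires small $\alpha^2/K$ and $\delta_0$, and an Ohno range of a few lattice constants, since $w$ falls as $e^{-\pi\ell/a}$.

**The reference state.** Let $P_0=(1-{\bf n}(k)\cdot\boldsymbol\sigma)/2$ be the lowest translation-invariant state of $E_0$. Its Fock operator is $F=\varepsilon(k)\,{\bf n}\cdot\boldsymbol\sigma$. Since $\tilde W>0$, we may take $n_2=0$ and $n_1\ge0$. The gap equation is

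$$
{\cal K}n_1\equiv2\varepsilon(k)n_1(k)-\int\frac{dk'}{2\pi}\tilde W(k-k')\,n_1(k')=0. \tag{4}
$$

The Fermi sea $n_1=0$ has the Overhauser instability [15]. To see this, take a small $n_1\propto1/|k|$ on $k_0<|k|<1/\ell$. As $k_0\to0$, its band energy grows as $|\ln k_0|^2$ and its exchange gain as $|\ln k_0|^3$. Hence $n_1\not\equiv0$, and (4) gives $\varepsilon n_1>0$ for all $k$.

This state has only one soft mode. We show this by an argument borrowed from BCS theory [16]. By (4) and the Perron-Frobenius theorem, $n_1$ is the nondegenerate ground state of $\cal K$. Thus ${\cal K}\ge0$. The zero eigenvalue is isolated because $W(r)\to0$ at large $r$. For $Q=P-P_0$, with components $Q_q(k)$ of total momentum $q$, the identity ${\rm Tr}\,FQ={\rm Tr}\,|F|Q^2$ gives

$$
E_0[P]-E_0[P_0]=\frac12\sum_q\langle Q_q,({\cal K}_{q/2}+{\cal K}_{-q/2})Q_q\rangle+\frac12\iint W\rho\rho . \tag{5}
$$

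Here ${\cal K}_{p}$ is $\cal K$ with $\varepsilon(k)$ replaced by $\varepsilon(k+p)$.

A zero mode must be proportional to both $n_1(k+q/2)$ and $n_1(k-q/2)$, which forces $q=0$. To first order, $Q$ also anticommutes with ${\bf n}\cdot\boldsymbol\sigma$. This leaves only $Q\propto n_1\sigma_2$, the uniform rotation about $\sigma_3$. The form (5) is continuous in $q\ne0$ and large at large $q$. All directions except slowly varying rotations therefore have a stiffness of at least some $\gamma>0$.

**The phase equation.** Write $P={\cal U}P'{\cal U}^\dagger$ with ${\cal U}=\exp[i\chi(x)+i\sigma_3\phi(x)/2]$. This transformation leaves the exchange term of (2) unchanged. It shifts the local Fermi momenta, adding a density $\phi'/\pi$ and a current $2v\chi'/\pi$ [17]. Choose $\phi$ and $\chi$ so that $P'$ carries no excess density or current. The cross terms then vanish, and up to a constant fixed by $c$,

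$$
E_0[P]=E_0[P']+\int\Big[\frac v\pi\chi'^2+\frac1{4\pi v}\phi D\phi\Big]dx, \tag{6}
$$

$$
D(q)=v^2q^2+\frac{2v}\pi q^2\tilde W(q). \tag{7}
$$

The operator $D$ annihilates the linear part of $\phi$. Charge conservation gives the current $j=-\dot\phi/\pi$, so the $\chi$ term is the kinetic energy $\dot\phi^2/4\pi v$. No gradient expansion has been made, so $\phi'$ need not be small.

The soft mode is now contained in $\phi$. To first order in $E_1$ we may set $P'=P_0$. Then $s_1=-s_0\cos\phi$ and $s_2^2=s_0^2\sin^2\phi$, with $s_0=\int n_1\,dk/2\pi$. Under a uniform force ${\cal F}(t)$,

$$
\ddot\phi+D\phi+4\pi vs_0\Delta\sin\phi+2\pi vws_0^2\sin2\phi=-2v{\cal F}. \tag{8}
$$

Three squared frequencies appear:

$$
A=8\pi vgs_0^2,\qquad B=4\pi vws_0^2,\qquad C=4\pi vs_0\Delta_e. \tag{9}
$$

They measure lattice pinning, short-range repulsion and confinement. We write $G=A+B$ and $\omega_0^2=A+B+C$. The exciton of the undoped chain has energy $\omega_0$.

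The expansion parameter is $\eta=\omega_0/\gamma$. The perturbation $E_1$ is of order $\eta^2$. It displaces the stiff modes by $O(\eta^2)$, which changes the energy by $O(\eta^4)$, up to logarithms. Equation (8) thus has relative accuracy $\eta^2$. This is a power-counting estimate, and we do not claim a rigorous remainder bound.

**The optical spectrum.** In the ground state, $\Delta=\Delta_e+2gs_0\cos\phi$. The lattice state minimizes

$$
{\cal E}=\int_0^d\Big[\frac12\phi D\phi+\frac G2\sin^2\phi+C(1-\cos\phi)\Big]dx . \tag{10}
$$

For solitons ($C=0$), $\phi$ advances by $\pi$ over $d=a/c$. For bipolarons ($C>0$), it advances by $2\pi$ over $d=2a/c$. Minimality and translation invariance give

$$
L_r\equiv D+G\cos2\phi+C\cos\phi\ \ge0,\qquad L_r\phi'=0 \tag{11}
$$

on $d$-periodic functions.

Light does not probe $L_r$, because the lattice is frozen during absorption. Linearizing (8) at fixed $\Delta$ gives instead

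$$
L=L_r+A\sin^2\phi=D+\omega_0^2-\Phi,\qquad \Phi=(A+2B)\sin^2\phi+C(1-\cos\phi)\ge0. \tag{12}
$$

Let $L\psi_n=\omega_n^2\psi_n$ with $\omega_1\le\omega_2\le\cdots$, and let $\langle\cdot\rangle$ denote the cell average. Expanding the uniform force in the $\psi_n$ yields

$$
{\rm Re}\,\sigma(\omega)=e^2v\sum_nR_n\delta(\omega-\omega_n),\qquad R_n=\frac{\langle\psi_n\rangle^2}{\langle\psi_n^2\rangle},\qquad\sum_nR_n=1. \tag{13}
$$

Since $e^2v$ is the full sum rule of the continuum model, $R_1$ is the share of the total oscillator strength in the lowest line.

For $q\ell\ll1$, the expansion of $K_0$ allows us to write (7) as

$$
D(q)=v^2q^2+\beta q^2\ln\Big(1+\frac{b^2}{q^2}\Big)=v^2q^2+\beta\int_0^{b^2}\Big(1-\frac{\tau}{q^2+\tau}\Big)d\tau, \tag{14}
$$

with $\beta=2vU\ell/\pi$, $b=2e^{-\gamma_E}/\ell$ and Euler's constant $\gamma_E$. The omitted terms have relative order $q^2\ell^2$. We use this form below. It retains the whole $1/r$ tail and increases with $|q|$.

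In real space, (14) is $-v^2\partial_x^2$, plus a constant, minus convolution with a positive kernel. The Perron-Frobenius theorem [18] therefore applies to $L$. Its lowest eigenvalue is simple, and $\psi_1>0$. In particular, the lowest exciton is always optically allowed.

## 3. Soliton lattice systems

**Optical gap.** For $C=0$ and every concentration,

$$
A/2\le\omega_1^2<A. \tag{15}
$$

For the upper bound, use $\phi'$ as a trial function. Equations (11) and (12) give, for any $C$,

$$
\omega_1^2\le A\,\frac{\langle\phi'^2\sin^2\phi\rangle}{\langle\phi'^2\rangle}<A. \tag{16}
$$

For the lower bound, use the identity

$$
L-\frac A2=\Big(1-\frac A{2G}\Big)L_r+\frac A{2G}\,(D+C\cos\phi). \tag{17}
$$

At $C=0$, both terms on the right are nonnegative, which proves (15). Thus the stability of the relaxed lattice itself prevents the optical gap from closing.

**Strength of the lowest line.** For every concentration and every $C\ge0$,

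$$
\boxed{\,R_1\ \ge\ \Bigg[\sum_{n=-\infty}^{\infty}\Big(1+\frac{D(2\pi n/d)}{\omega_0^2}\Big)^{-2}\Bigg]^{-1}.} \tag{18}
$$

This bound involves only the period, the undoped exciton energy and the plasmon dispersion $\sqrt{D(q)}$.

To prove it, set $p^2=\omega_0^2-\omega_1^2$. From (16) and $L\ge0$ we have $B+C<p^2\le\omega_0^2$. The eigenvalue equation reads

$$
(D+p^2)\psi_1=h,\qquad h=\Phi\psi_1\ge0 .
$$

The Fourier coefficients of a nonnegative function satisfy $|\hat h(n)|\le\hat h(0)$. Hence

$$
\frac{|\hat\psi_1(n)|}{\hat\psi_1(0)}\le\frac{p^2}{p^2+D(2\pi n/d)}\le\frac{\omega_0^2}{\omega_0^2+D(2\pi n/d)} .
$$

By Parseval's identity, $1/R_1$ is the sum of the squares of the left side. This proves (18).

We may bound the terms with $n\neq0$ by an integral, or use $D\ge v^2q^2$. These give, respectively,

$$
R_1\ge\frac{\Lambda}{\Lambda+d},\qquad 1-R_1\le\frac1{720}\Big(\frac{\omega_0d}{v}\Big)^4, \tag{19}
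$$

where $\Lambda^{-1}=\int(1+D/\omega_0^2)^{-2}dq/2\pi$. Since $d\propto1/c$, the onset is at least linear, and the deficit falls at least as $c^{-4}$.

The onset is also at most linear. Averaging the eigenvalue equation gives $p^2\langle\psi_1\rangle=\langle\Phi\psi_1\rangle$, so $R_1\le\langle\Phi^2\rangle/p^4$. Now $\Phi\le2\omega_0^2$, and $\Phi$ is at most four times the potential density in (10). Therefore

$$
R_1\le\frac{8\omega_0^2\,{\cal E}}{(B+C)^2\,d}. \tag{20}
$$

The minimum $\cal E$ stays bounded as $d\to\infty$. Indeed, a trial kink of fixed width has bounded energy, because $D(q)/q^2$ has only an integrable singularity at $q=0$. So $R_1/c$ stays between two positive constants as $c\to0$, although the solitons interact by unscreened Coulomb forces.

The opposite limit, $D(2\pi/d)\gg\omega_0^2$, can be evaluated. The static equation then makes the periodic part of $\phi$ uniformly small. For solitons, the potential in $L$ tends to $A/2+(A/2+B)\cos(2\pi x/d)$. Perturbation theory in this potential gives

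$$
\omega_1^2\to\frac A2,\qquad 1-R_1\simeq\frac{(A+2B)^2}{8\,D(2\pi/d)^2}. \tag{21}
$$

The constant $1/2$ in (15) is therefore optimal. The power $c^{-4}$ is optimal apart from the Coulomb logarithm.

**Constant stiffness.** Closed forms follow if the slowly varying logarithm in (14) is evaluated at the inverse soliton width. Then

$$
D=u^2q^2,\qquad u^2=v^2+\beta\ln(1+b^2\xi^2),\qquad\xi=u/\omega_0 .
$$

At fixed $d/\xi$, the neglected variation has relative order $\beta/u^2$, which is small for $U\ell\ll v$. The same form of $D$ holds when the Coulomb tail is screened on a length shorter than $\xi$.

The sum in (18) is now elementary:

$$
R_1\ge\frac{2}{z\coth z+z^2/\sinh^2z},\qquad z=\frac d{2\xi}. \tag{22}
$$

In particular, *one line holds more than 80% of the sum rule whenever $d\le4.4\,\xi$*. For orientation, this is $c\gtrsim5\%$ if $\xi=4.5a$.

For solitons, the lattice profile gives a further bound. The static solution is $\cos\phi=-{\rm sn}(y,\kappa)$, where $y=x/\kappa\xi$ and $d=2\kappa{\bf K}\xi$. Here $\bf K$ and $\bf E$ denote the complete elliptic integrals of modulus $\kappa$. Equation (12) becomes a Lamé operator:

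$$
L=\frac G{\kappa^2}\big[-\partial_y^2-\nu(\nu+1)\,{\rm dn}^2y\big]+{\rm const},\qquad\nu(\nu+1)=\frac{A+2B}{A+B}. \tag{23}
$$

The index $\nu$ runs from $(\sqrt5-1)/2$ for $B\ll A$ to $1$ for $A\ll B$. It is not an integer in general, so the solution of [8] does not apply. Nevertheless,

$$
R_1\ \ge\ \frac{\langle{\rm dn}^\nu\rangle^2}{\langle{\rm dn}^{2\nu}\rangle}\ \ge\ \frac{\pi^2}{4{\bf K}{\bf E}}. \tag{24}
$$

The last expression is the Drude share of [8]. At the same $d/\xi$, lattice pinning turns that peak into an exciton which is at least as strong.

The proof rests on a comparison. Let $f_1$ and $f_2$ be positive and decreasing on $[0,{\bf K}]$, with $f_1/f_2$ increasing. Scale them to have equal integrals. Then $f_1-f_2$ changes sign once, from negative to positive. Since $f_1+f_2$ decreases, $\int(f_1-f_2)(f_1+f_2)\le0$. Thus $f_1$ has the larger ratio $\langle f\rangle^2/\langle f^2\rangle$. The pair $({\rm dn}^\nu,{\rm dn})$ gives the second inequality in (24).

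For the first inequality, take $f_1=\psi_1$ and $f_2={\rm dn}^\nu$. Both have zero derivative at $0$ and $\bf K$. By (23), $\psi_1''/\psi_1$ increases on this interval, so $\psi_1'\le0$. Direct differentiation gives

$$
\frac{\psi_1''}{\psi_1}-\frac{f_2''}{f_2}={\rm const}-\nu(1-\nu)\frac{1-\kappa^2}{{\rm dn}^2y},
$$

which decreases. The Wronskian $\psi_1'f_2-\psi_1f_2'$ therefore first rises and then falls. It vanishes at both ends, so it is nonnegative. Hence $\psi_1/f_2$ increases, and (24) follows.

As $c\to0$, the well $\Phi$ converges to $(A+2B)\,{\rm sech}^2(x/\xi)$, uniformly on the cell and in $L^2$. The isolated ground state converges in $L^2$ to ${\rm sech}^\nu(x/\xi)$, with eigenvalue $G(1-\nu^2)$. The relation $p^2\int\psi_1=\int\Phi\psi_1$ shows that $\int\psi_1$ converges too. Using $A/G=(1-\nu)(2+\nu)$, we obtain

$$
\omega_1^2\to\frac{1+\nu}{2+\nu}\,A,\qquad R_1\simeq\frac{I(\nu)^2}{I(2\nu)}\,\frac{\xi c}{a},\qquad I(\nu)=\frac{\sqrt\pi\,\Gamma(\nu/2)}{\Gamma((\nu+1)/2)}. \tag{25}
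$$

The first bound in (24) is thus asymptotically exact at light doping. The coefficient $I(\nu)^2/I(2\nu)$ falls from about $7.3$ to $\pi^2/2$ as $B/A$ grows. At fixed $A$ and $u$, the width $\xi$ shrinks as well. Stronger short-range repulsion therefore slows the onset, which is the trend reported in [9].

## 4. Bipolaron lattice systems: Effects of confinement

The bounds (18)–(20) and (22) were proved for all $C\ge0$. The linear onset and the accumulation in a single line therefore hold for bipolarons, with $d=2a/c$.

The gap needs more work. With the full Coulomb tail, (16) and (17) give

$$
\frac A2\Big(1-\frac CG\Big)\le\omega_1^2<A, \tag{26}
$$

and the lower bound is useful only for weak confinement. For constant stiffness this restriction can be removed. For every concentration and all $B,C\ge0$,

$$
\boxed{\ \frac A2\ \le\ \omega_1^2\ \le\ \frac{2A}3\ .} \tag{27}
$$

Neither constant can be improved. The lower one is approached in (21), and the upper one in (25) as $\nu\to1$.

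For the proof, choose units with $u=1$, and write $S=\sin\phi$, $Z=\cos\phi$ and $\lambda=\phi'$. The static equation is $\phi''=S(GZ+C)$. Its first integral is

$$
\lambda^2=\lambda_0^2+GS^2+2C(1-Z), \tag{28}
$$

where $\lambda_0>0$ because $\phi$ winds.

**Upper bound.** By (16), it suffices to show that $\int_0^\pi\lambda\,(S^2-\frac23)\,d\phi\le0$. Fold the interval at $\pi/2$ and set $\bar\lambda=\lambda(\phi)+\lambda(\pi-\phi)$. Then

$$
\frac{\bar\lambda}S=\sum_\pm\sqrt{X+2Cy_\pm},\qquad X=G+\frac{\lambda_0^2}{S^2},\qquad y_\pm=\frac1{1\pm Z}.
$$

This sum increases with $Z$ on $(0,1)$. First, $X$ increases. Second, the derivative at fixed $X$ is

$$
C\left[\frac{y_-^2}{\sqrt{X+2Cy_-}}-\frac{y_+^2}{\sqrt{X+2Cy_+}}\right]\ge0,
$$

because $y_->y_+$. Thus $\bar\lambda/S$ decreases with $\phi$ on $(0,\pi/2)$.

On this interval, $S(S^2-\frac23)$ has zero integral and changes sign once, from negative to positive. Its integral against the decreasing weight $\bar\lambda/S$ is therefore nonpositive, as required.

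**Lower bound.** Define $\Theta=\frac G2\cos2\phi+CZ$. Then

$$
L-\frac A2=\frac BG\,L_r+\frac AG\,(-\partial_x^2+\Theta),
$$

so it suffices to prove $-\partial_x^2+\Theta\ge0$. This follows once we have a periodic function $Y$ with $Y'+Y^2\le\Theta$, since then

$$
\int(f'^2+\Theta f^2)\,dx\ge\int(f'-Yf)^2dx\ge0 .
$$

We take $Y=Y_0+Y_1$, with

$$
Y_0=\frac{S\,(C+GZ/2)}{\lambda},\qquad Y_1=\frac{GC\,S^3}{6\lambda^3}. \tag{29}
$$

Let $T=GS^2/\lambda^2$. By (28), $0\le T\le1$. Using $S'=\lambda Z$, $Z'=-\lambda S$ and $\lambda'=S(GZ+C)$, we find

$$
\Theta-Y_0'-Y_0^2=T\Big(\frac{CZ}2+\frac{GZ^2}4\Big),
$$

$$
Y_1'+2Y_0Y_1=\frac{TCZ}2-\frac{T^2C(C+2GZ)}{6G},\qquad Y_1^2=\frac{T^3C^2}{36G}.
$$

The indefinite term $TCZ/2$ cancels. Since $T^2\le T\le1$, what remains satisfies

$$
\begin{aligned}
\Theta-Y'-Y^2&=\frac TG\Big[\frac{G^2Z^2}4+\frac{TC(C+2GZ)}6-\frac{T^2C^2}{36}\Big]\\
&\ge\frac{T^2}G\Big[\Big(\frac{GZ}2+\frac C3\Big)^2+\frac{C^2}{36}\Big]\ \ge0 .
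\end{aligned} \tag{30}
$$

This completes the proof of (27).

**The second exciton.** The well $\Phi$ of an isolated bipolaron is even about its centre. When it binds a second state, that state has one node and is odd. Its strength vanishes by (13). This state is the natural counterpart of the weak upper bipolaron exciton of [9]. At any concentration, all lines above the first together carry the share $1-R_1$, which is bounded by (18).

## 5. Summary

We have analysed the excitons of soliton and bipolaron lattices in the exchange-dominated regime of the SSH model with Ohno interactions. The results are as follows.

(1) The accumulation found numerically in [9] for a class of states takes place here in one line of the infinite chain. Its share obeys (18) for every concentration and confinement, with the long-range tail included. The onset is linear in the sense of two-sided bounds, and the deficit falls at least as $c^{-4}$.

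(2) Lattice stability keeps the optical gap of the soliton lattice at or above $\sqrt{A/2}$. For constant stiffness, the gap of both lattices obeys the optimal bounds (27). It then varies by less than 16% over all nonzero concentrations and all confinements.

(3) For dilute solitons with constant stiffness, (25) gives the gap and the initial slope of the strength. At any concentration, (24) shows that the exciton is at least as strong as the Drude peak of the corresponding unpinned lattice.

These statements are proved for the phase equation (8), which follows from (1) at leading order in $\eta$ within the continuum approximation. The parameters used in [9] are not in this asymptotic regime, so the agreement with those data is qualitative. As in [9], the treatment is a spin-restricted mean-field one. Extensions to intermediate coupling and to quantum fluctuations beyond HF theory remain open.
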